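\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{mathtools}
\usepackage{hyperref}

\newcommand{\bfs}{\mathbf{s}}
\newcommand{\bft}{\mathbf{t}}
\newcommand{\bfx}{\mathbf{x}}
\newcommand{\bfy}{\mathbf{y}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfY}{\mathbf{Y}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfeps}{\boldsymbol{\varepsilon}}
\newcommand{\bfOmega}{\boldsymbol{\Omega}}
\newcommand{\bfzero}{\boldsymbol{0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1, #2\rangle}
\newcommand{\sphi}{\sqrt{\phi_n}}
\DeclareMathOperator{\grad}{grad}
\DeclarePairedDelimiter{\abs}{\lvert}{\rvert}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{A Short Proof of the Higher Dimensional Quasi-Power Theorem}
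\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Heuberger and Kropf extended Hwang's quasi-power theorem, with its optimal
  speed of convergence, to random vectors. A short and self-contained proof of
  their theorem is given. It rests on a Berry--Esseen inequality with an
  exponential weight, which contains no singular denominator, no derivatives
  and no marginal distributions.
\end{abstract}

\maketitle

\section{Introduction}

Many parameters of large combinatorial structures have a moment generating
function which, near the origin, is close to a high power of a fixed analytic
function. Hwang's quasi-power theorem~\cite{Hwang} turns this information into a
central limit theorem with an error term; see
Flajolet--Sedgewick~\cite[Sec.~IX.5]{FS} for applications. For several
parameters at once, the limit law without an error term goes back to Bender and
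Richmond~\cite{BenderRichmond}. The speed of convergence was found by
Heuberger~\cite{Heuberger} in dimension~$2$ and by Heuberger and Kropf~\cite{HK}
in all dimensions.

This note gives a simpler proof of the last result, which is recalled below as
Theorem~\ref{th:quasi-power}. Our tool is a weighted Berry--Esseen inequality
(Theorem~\ref{th:BE}), stated and compared with earlier methods in
Section~\ref{sec:BE}. Section~\ref{sec:majorants} contains the one-dimensional
lemma on which it is based, and Section~\ref{sec:proof-BE} its proof.
Theorem~\ref{th:quasi-power} then follows from a Taylor expansion in
Section~\ref{sec:proof-quasi-power}.

Throughout, $\norm{\bfs}=\max_j\abs{s_j}$ and $\ip{\bfs}{\bft}=\sum_j s_jt_j$ for
$\bfs,\bft\in\CC^m$, and inequalities between real vectors are read
componentwise. For a random vector $\bfZ$, we write
$F_\bfZ(\bfz)=\PP(\bfZ\le\bfz)$ and $M_\bfZ(\bfs)=\E(e^{\ip{\bfZ}{\bfs}})$. The
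indicator function of a set $B$ is $1_B$, and the Fourier transform of an
integrable function $g$ is
$\widehat g(\bft)=\int g(\bfx)e^{-i\ip{\bft}{\bfx}}\,d\bfx$.

\begin{theorem}[Heuberger--Kropf~\cite{HK}]\label{th:quasi-power}
  Let $\tau>0$, let $u$ and $v$ be analytic on the polydisc
  $\{\bfs\in\CC^m\colon\norm{\bfs}\le\tau\}$, and let $\phi_n\to\infty$ and
  $\kappa_n\to\infty$. Let $\bfOmega_1,\bfOmega_2,\ldots$ be random vectors in
  $\R^m$ with
  \begin{equation}\label{eq:hypothesis}
    M_{\bfOmega_n}(\bfs)=e^{u(\bfs)\phi_n+v(\bfs)}\bigl(1+O(\kappa_n^{-1})\bigr)
  \end{equation}
  uniformly on this polydisc. Write $\Sigma$ for the Hessian of $u$ at $\bfzero$
  and set
  \begin{equation*}
    \bfX_n=\frac{\bfOmega_n-\phi_n\grad u(\bfzero)}{\sphi}.
  \end{equation*}

  Then $\bfX_n$ converges in distribution to a centred, possibly degenerate,
  normal vector $\bfY$ with covariance matrix $\Sigma$. If $\Sigma$ is
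  non-singular, then
  \begin{equation}\label{eq:rate}
    \sup_{\bfz\in\R^m}\abs{F_{\bfX_n}(\bfz)-F_\bfY(\bfz)}
    =O\Bigl(\frac1{\sphi}\Bigr).
  \end{equation}
\end{theorem}

As in~\cite{HK}, the order of the error does not involve $\kappa_n$. The
binomial distribution shows that it cannot be improved.

The proof combines two classical ideas. The first is exponential tilting, due to
Esscher and Cram\'er; see \cite[Sec.~3]{Pinelis} for its role in non-uniform
Berry--Esseen bounds and \cite[Sec.~4]{XGL} for a one-dimensional smoothing
inequality in the complex plane. The second is approximation from one side by
functions with compactly supported Fourier transform. It is associated with
Beurling and Selberg (see Vaaler~\cite{Vaaler} and Hejhal~\cite{Hejhal}) and, in
probability, with Bohman~\cite{Bohman} and Prawitz~\cite{Prawitz}. Products of
such majorants are familiar from the theory of uniform distribution, see, e.g.,
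Cochrane~\cite{Cochrane}. Our contribution is the observation that the two ideas
together remove the difficulties specific to dimension $m\ge2$.

\section{A Weighted Berry--Esseen Inequality}\label{sec:BE}

We use the weight
\begin{equation}\label{eq:weight}
  w(\bfx)=\prod_{j=1}^m\cosh x_j
  =\frac1{2^m}\sum_{\bfeps\in\{\pm1\}^m}e^{\ip{\bfeps}{\bfx}},
  \qquad \bfx\in\R^m.
\end{equation}

\begin{theorem}\label{th:BE}
  Let $\bfX$ and $\bfY$ be random vectors in $\R^m$ such that $\E(w(\bfX))$ and
  $\E(w(\bfY))$ are finite. Suppose that $\bfY$ has a density $f_\bfY$ with
  $wf_\bfY\le A$ for a constant $A$. For $T\ge1$, set
  \begin{equation*}
    \Delta=\max_{\bfeps\in\{\pm1\}^m}\frac1{(2\pi)^m}\int_{[-T,T]^m}
    \abs{M_\bfX(\bfeps+i\bft)-M_\bfY(\bfeps+i\bft)}\,d\bft.
  \end{equation*}
  Then
  \begin{equation}\label{eq:BE}
    \sup_{\bfz\in\R^m}\abs{F_\bfX(\bfz)-F_\bfY(\bfz)}
    \le 60^m\Bigl(\Delta+\frac AT\Bigr).
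  \end{equation}
\end{theorem}

To see what the weight is for, recall that Fourier inversion for a distribution
function produces the factor $1/(t_1\cdots t_m)$. For $m=1$, its pole is
cancelled because any two characteristic functions agree at the origin. For
$m\ge2$, they would have to agree on all coordinate hyperplanes.

Heuberger and Kropf, extending an idea of Sadikova~\cite{Sadikova}, create the
missing zeros by a non-linear operator built from the M\"obius function of the
lattice of set partitions. Their proof then needs Weisner's theorem, a lemma to
undo the smoothing, a recursion over the marginal distributions, and Cauchy
estimates for mixed derivatives near the hyperplanes. Another route is that of
Bhattacharya and Ranga Rao~\cite{BR}, which M\'eliot and Nikeghbali~\cite{MN}
develop for mod-Gaussian convergence, a setting close to~\eqref{eq:hypothesis}.
It covers all convex sets, which we do not consider. It combines a lemma to undo
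the smoothing, bounds for the Gaussian measure near the boundary of a set, and
$L^1$-estimates in terms of higher derivatives of Fourier transforms.

None of these steps occurs here. For an orthant $B$, we write
$1_B=w\cdot(1_B/w)$ and use both forms of $w$ in~\eqref{eq:weight}. By the
product form, $1_B/w$ is a product of integrable functions of one variable, so
its Fourier transform is bounded and no pole arises. By the sum form, the
remaining factor $w$ merely moves the argument of the moment generating function
from $i\bft$ to $\bfeps+i\bft$. Finally, we replace $1_B/w$ by a majorant, so
there is no smoothing to undo.

The price is that Theorem~\ref{th:BE}, unlike the Berry--Esseen inequality
of~\cite{HK}, requires exponential moments. In Theorem~\ref{th:quasi-power},
they are part of the hypothesis.

\section{Construction of the Majorants}\label{sec:majorants}

Majorants of the following kind are known for general functions of bounded
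variation, see~\cite{Vaaler}. As sharp constants do not matter to us, a direct
construction suffices.

\begin{lemma}\label{lemma:majorant}
  Let $I\subseteq\R$ be a closed half-line, $h(x)=1_I(x)/\cosh x$ and $T>0$.
  There is a continuous integrable function $g\colon\R\to\R$ such that
  \begin{equation*}
    g\ge h,\qquad \int_\R(g-h)\le\frac{26}T,\qquad
    \widehat g(t)=0\quad\text{for }\abs{t}>T.
  \end{equation*}
\end{lemma}

We convolve with a kernel $K$ such that $K(y)$ has the sign of $y$. This device
is used by Debruyne~\cite[Sec.~3]{Debruyne} for Tauberian theorems and for the
one-dimensional Berry--Esseen inequality. To obtain $K$, we start from the
classical kernel
\begin{equation*}
  k(y)=\frac3{8\pi}\Bigl(\frac{\sin(y/4)}{y/4}\Bigr)^4.
\end{equation*}
It is an even probability density with variance $12$, because
$\int_\R z^{-4}\sin^4z\,dz=2\pi/3$ and $\int_\R z^{-2}\sin^4z\,dz=\pi/2$. Its
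Fourier transform is a multiple of the fourfold convolution of $1_{[-1/4,1/4]}$
and is therefore supported in $[-1,1]$. The function $K(y)=y\,k(y-1)$ is
integrable with $\widehat K(t)=i\frac{d}{dt}\bigl(e^{-it}\,\widehat k(t)\bigr)$.
Hence
\begin{equation}\label{eq:kernel}
  yK(y)\ge0,\qquad \int_\R K(y)\,dy=1,\qquad \int_\R yK(y)\,dy=13,\qquad
  \widehat K(t)=0\quad\text{for }\abs{t}>1.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lemma:majorant}]
  Let $a$ be the point of $I$ closest to $0$. Then $h$ is non-decreasing on
  $(-\infty,a]$ and non-increasing on $[a,\infty)$. Thus $h=p-q$, where
  \begin{equation*}
    p(x)=h(\min\{x,a\}),\qquad q(x)=h(a)-h(\max\{x,a\})
  \end{equation*}
  are non-decreasing, with limits $0$ at $-\infty$ and $h(a)\le1$ at $+\infty$.
  In particular, for all $b\in\R$,
  \begin{equation}\label{eq:increments}
    \int_\R\abs{p(x+b)-p(x)}\,dx=\int_\R\abs{q(x+b)-q(x)}\,dx
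    =h(a)\abs{b}\le\abs{b}.
  \end{equation}

  Set $K_\pm(x)=TK(\pm Tx)$ and $g=p*K_--q*K_+$. This function is continuous,
  since $p$ and $q$ are bounded and $K_\pm$ are integrable. As $\int K=1$, we
  have
  \begin{equation*}
    g(x)-h(x)=\int_\R\Bigl(\bigl(p(x+y/T)-p(x)\bigr)
    +\bigl(q(x)-q(x-y/T)\bigr)\Bigr)K(y)\,dy.
  \end{equation*}
  Both factors of the integrand are non-negative for $y\ge0$ and non-positive
  for $y\le0$, so $g\ge h$. Integrating over $x$ and using
  \eqref{eq:increments} and \eqref{eq:kernel} gives
  \begin{equation*}
    \int_\R(g-h)\le\frac2T\int_\R yK(y)\,dy=\frac{26}T.
  \end{equation*}
  This also shows that $g$ is integrable.

  Finally, for $b\in\R$,
  \begin{equation*}
    g(\cdot+b)-g=\bigl(p(\cdot+b)-p\bigr)*K_--\bigl(q(\cdot+b)-q\bigr)*K_+,
  \end{equation*}
  where all convolution factors are integrable by~\eqref{eq:increments}. For
  $\abs{t}>T$, we have $\widehat{K_\pm}(t)=0$ and therefore
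  $(e^{itb}-1)\widehat g(t)=0$. The choice $b=\pi/t$ yields $\widehat g(t)=0$.
\end{proof}

\section{Proof of the Weighted Berry--Esseen Inequality}\label{sec:proof-BE}

We prove an upper bound for each of the $2^m$ orthants at a given point. The
lower bound then follows because both distributions have total mass $1$.

\begin{proof}[Proof of Theorem~\ref{th:BE}]
  Fix $\bfz\in\R^m$ and let $B=I_1\times\cdots\times I_m$, where each $I_j$ is
  either $(-\infty,z_j]$ or $[z_j,\infty)$. Let $h_j$ and $g_j$ be the functions
  of Lemma~\ref{lemma:majorant} for $I_j$, and set
  \begin{equation*}
    H(\bfx)=\prod_{j=1}^m h_j(x_j)=\frac{1_B(\bfx)}{w(\bfx)},\qquad
    G(\bfx)=\prod_{j=1}^m g_j(x_j).
  \end{equation*}
  Then $G\ge H\ge0$. Since $\int h_j\le\int_\R dx/\cosh x=\pi$ and $T\ge1$,
  expanding the products gives
  \begin{equation}\label{eq:G-bounds}
    \abs{\widehat G(\bft)}\le\int_{\R^m}G\le(\pi+26)^m\le30^m,\qquad
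    \int_{\R^m}(G-H)\le\Bigl(\pi+\frac{26}T\Bigr)^m-\pi^m\le\frac{30^m}T.
  \end{equation}

  The function $G$ is continuous and integrable, and $\widehat G$ is supported
  in $[-T,T]^m$. Hence the Fourier inversion formula holds for $G$ at every
  point. For $\bfZ\in\{\bfX,\bfY\}$, this formula, \eqref{eq:weight} and
  Fubini's theorem, which applies as $\E(w(\bfZ))<\infty$, show that
  \begin{equation}\label{eq:inversion}
    \E\bigl((wG)(\bfZ)\bigr)=\frac1{2^m}\sum_{\bfeps\in\{\pm1\}^m}
    \frac1{(2\pi)^m}\int_{[-T,T]^m}\widehat G(\bft)\,
    M_\bfZ(\bfeps+i\bft)\,d\bft.
  \end{equation}
  Write $D(B)=\PP(\bfX\in B)-\PP(\bfY\in B)$. From $1_B=wH\le wG$,
  \eqref{eq:inversion} and \eqref{eq:G-bounds}, we obtain
  \begin{equation*}
    D(B)\le\E\bigl((wG)(\bfX)\bigr)-\E\bigl((wG)(\bfY)\bigr)
    +\int_{\R^m}(G-H)\,wf_\bfY
    \le30^m\Bigl(\Delta+\frac AT\Bigr)=:\delta.
  \end{equation*}

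  The $2^m$ orthants $B$ cover $\R^m$ and overlap only in Lebesgue null sets. As
  $\bfY$ has a density,
  $\sum_B\PP(\bfX\in B)\ge1=\sum_B\PP(\bfY\in B)$, that is, $\sum_BD(B)\ge0$.
  Every summand is at most $\delta$, so every summand is at least
  $-(2^m-1)\delta$. Thus $\abs{D(B)}\le2^m\delta$, and
  $B=\{\bfx\colon\bfx\le\bfz\}$ gives~\eqref{eq:BE}.
\end{proof}

\section{Proof of the Quasi-Power Theorem}\label{sec:proof-quasi-power}

We work under the hypotheses of Theorem~\ref{th:quasi-power} and take $n$
sufficiently large. All constants are independent of $n$, $\bfs$ and $\bft$. The
only estimate needed is the usual Taylor expansion. As in~\cite{HK}, we keep
$\kappa_n$ out of it by using that the error is analytic and vanishes at the
origin.

\begin{lemma}\label{lemma:Taylor}
  The vector $\grad u(\bfzero)$ is real, and $\Sigma$ is real and positive
  semi-definite. There is a constant $C>0$ such that
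  \begin{equation}\label{eq:Taylor}
    \abs[\big]{M_{\bfX_n}(\bfs)-e^{\bfs^\top\Sigma\bfs/2}}
    \le C\,\frac{\norm{\bfs}+\norm{\bfs}^3}{\sphi}
    \exp\Bigl(\frac12\Re(\bfs^\top\Sigma\bfs)+\frac{C\norm{\bfs}^3}{\sphi}\Bigr)
  \end{equation}
  for all $\bfs\in\CC^m$ with $\norm{\bfs}\le\tau\sphi/2$.
\end{lemma}

\begin{proof}
  Set $U=u-u(\bfzero)$ and $R_n=M_{\bfOmega_n}e^{-\phi_nU}$. A moment generating
  function is analytic in the interior of the set where it exists, so $R_n$ is
  analytic for $\norm{\bfs}<\tau$. We have $R_n(\bfzero)=1$.
  Dividing~\eqref{eq:hypothesis} by the same relation at $\bfs=\bfzero$ gives
  $R_n(\bfs)=e^{v(\bfs)-v(\bfzero)}(1+O(\kappa_n^{-1}))=O(1)$. Schwarz's lemma,
  applied to $\zeta\mapsto R_n(\zeta\bfs/\norm{\bfs})-1$ on $\abs{\zeta}<\tau$,
  now yields
  \begin{equation}\label{eq:Schwarz}
    R_n(\bfs)=1+O(\norm{\bfs})\qquad\text{for }\norm{\bfs}<\tau.
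  \end{equation}

  In particular, $\abs{R_n-1}\le1/2$ on a real cube around $\bfzero$ which does
  not depend on $n$. On this cube, $\log M_{\bfOmega_n}=\phi_nU+\log R_n$ with
  principal logarithms, since both sides are continuous logarithms of
  $M_{\bfOmega_n}$ vanishing at $\bfzero$. There, $U$ is thus the limit of the
  functions $\phi_n^{-1}\log M_{\bfOmega_n}$, which are real and, by H\"older's
  inequality, convex. This proves the assertions on $\grad u(\bfzero)$ and
  $\Sigma$.

  For $\norm{\bfs}\le\tau\sphi/2$, Taylor's formula for $U$ gives
  \begin{equation*}
    M_{\bfX_n}(\bfs)
    =e^{\phi_nU(\bfs/\sphi)-\sphi\ip{\grad u(\bfzero)}{\bfs}}
    R_n\Bigl(\frac{\bfs}{\sphi}\Bigr)
    =e^{\bfs^\top\Sigma\bfs/2}\,e^{r}R_n\Bigl(\frac{\bfs}{\sphi}\Bigr)
  \end{equation*}
  with $r=O(\norm{\bfs}^3/\sphi)$. Now \eqref{eq:Taylor} follows from
  \eqref{eq:Schwarz} and the inequality
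  $\abs{e^rR-1}\le e^{\abs{r}}(\abs{R-1}+\abs{r})$ for $r,R\in\CC$.
\end{proof}

It remains to insert this estimate into Theorem~\ref{th:BE}.

\begin{proof}[Proof of Theorem~\ref{th:quasi-power}]
  By Lemma~\ref{lemma:Taylor}, there is a centred normal vector $\bfY$ with
  covariance matrix $\Sigma$. It satisfies
  $M_\bfY(\bfs)=e^{\bfs^\top\Sigma\bfs/2}$, so \eqref{eq:Taylor} shows that
  $M_{\bfX_n}(i\bft)\to M_\bfY(i\bft)$ for every $\bft\in\R^m$. L\'evy's
  continuity theorem gives the convergence in distribution, whether or not
  $\Sigma$ is singular.

  Now let $\Sigma$ be non-singular, with least eigenvalue $\sigma>0$. Since
  $w(\bfy)\le e^{m\norm{\bfy}}$ and $f_\bfY$ is a Gaussian density, both
  $\E(w(\bfY))$ and $A=\sup wf_\bfY$ are finite. Set
  \begin{equation*}
    T=c\sphi\qquad\text{with}\qquad
    c=\min\Bigl\{\frac\tau4,\frac\sigma{16C}\Bigr\},
  \end{equation*}
  and let $n$ be so large that $T\ge1$. Consider $\bfs=\bfeps+i\bft$ with
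  $\bfeps\in\{\pm1\}^m$ and $\bft\in[-T,T]^m$. Then
  $\norm{\bfs}\le1+\norm{\bft}\le2T\le\tau\sphi/2$. Hence \eqref{eq:Taylor}
  applies, and the case $\bft=\bfzero$ shows that $\E(w(\bfX_n))$ is finite.
  Moreover,
  \begin{align*}
    \frac12\Re(\bfs^\top\Sigma\bfs)
    &=\frac12\bfeps^\top\Sigma\bfeps-\frac12\bft^\top\Sigma\bft
    \le O(1)-\frac\sigma2\norm{\bft}^2,\\
    \frac{C\norm{\bfs}^3}{\sphi}
    &\le\frac{4C(1+T\norm{\bft}^2)}{\sphi}
    \le O(1)+\frac\sigma4\norm{\bft}^2.
  \end{align*}
  For $\bfX=\bfX_n$, the quantity $\Delta$ of Theorem~\ref{th:BE} therefore
  satisfies
  \begin{equation*}
    \Delta=O\biggl(\frac1{\sphi}\int_{\R^m}(1+\norm{\bft})^3
    e^{-\sigma\norm{\bft}^2/4}\,d\bft\biggr)=O\Bigl(\frac1{\sphi}\Bigr).
  \end{equation*}
  As $A/T=O(1/\sphi)$ as well, \eqref{eq:BE} implies~\eqref{eq:rate}.
\end{proof}

\end{document}
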